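\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sg}{\mathbf{\Sigma}}
\newcommand{\Gm}{\mathbf{\Gamma}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{Uncoded Transmission in Unmatched Gaussian Sensor Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gaussian source is observed in independent noises by $L$ sensors and is estimated from the output of a bandwidth-matched Gaussian multiple access channel. The minimum distortion has been known only for matched networks, which form a set of measure zero. We bound the distortion from below by revealing a remote source to the receiver and expanding the encoders in Hermite polynomials. When the remote source is read off from the optimality conditions of the best uncoded scheme, the bound is tight on an open set of unmatched networks. In particular, with equal channel gains and a total power constraint, uncoded transmission is exactly optimal for any number of sensors, any power, and any observation signal-to-noise ratios not exceeding $1/2$. An example shows that some restriction on these ratios is needed.
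\end{abstract}

\section{Introduction}

Source-channel separation can be very wasteful when correlated observations share a multiple access channel. The standard example is the Gaussian sensor network, in which $L$ sensors observe one Gaussian source in independent noises and reach a receiver over a Gaussian multiple access channel, with one channel use per sample. Gastpar and Vetterli \cite{GV05} showed that uncoded transmission scales better with $L$ than separation does, and Gastpar \cite{Gastpar08} proved that it is exactly optimal for identical sensors. His converse pairs the cut-set bound with the maximal correlation theorem \cite{Witsenhausen75}. The argument extends to \emph{matched} networks, where the noiseless channel output is proportional to the estimate that one would form from all the observations \cite{BAL10,TCDS17}. Matching imposes $L-1$ equations on the parameters, and without it the cut-set bound cannot be met by an uncoded scheme. The best uncoded scheme is known in general \cite{XCLG08}, and other converse techniques have been proposed \cite{LW16,YLC16}. To our knowledge, however, the minimum distortion has not been determined for any unmatched network.

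Here we determine it for a large class of them. Our central result is that sensors with observation signal-to-noise ratios $\gamma_1,\dots,\gamma_L\in(0,\frac12]$, equal channel gains and total power $P$ have minimum distortion
\begin{align*}
\Big(1+\sum_{i=1}^L\frac{\gamma_iP}{1+\gamma_i+P}\Big)^{-1},
\end{align*}
which uncoded transmission attains. This follows from a closed-form test for the optimality of an uncoded scheme, which also applies to unequal gains and to individual power constraints. Every network close to a matched one passes the test, so matching is not needed for exact optimality. We also exhibit a network with equal gains and accurate sensors in which uncoded transmission is strictly suboptimal. We do not solve the problem for all networks.

The main idea comes from the work of Song, Chen and Tian \cite{SCT15} on broadcasting correlated Gaussians, which in turn builds on Ozarow \cite{Ozarow80}. One gives the receiver an auxiliary Gaussian remote source, and chooses it from the optimality conditions of the candidate scheme so that this scheme gains nothing from it. In our setting the price of the remote source is a conditional variance of the channel input, which has to be bounded over all distributed encoders. Maximal correlation alone does not do this, so we use the whole Hermite spectrum of the observations. Spectral constraints on distributed encoders appear in \cite{KU11}, and conditioning on an auxiliary variable appears in \cite{LW16,YLC16}. What is new is the choice of the remote source and the comparison of all Hermite degrees with the first.

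\section{Problem Definition}\label{sec:def}

Let $T,N_1,\dots,N_L,Z$ be independent standard Gaussian random variables. The source is $T$, and sensor $i$ observes
\begin{align*}
S_i=\alpha_iT+\sqrt{\nu_i}N_i,\qquad \alpha_i\in(0,1),\quad \nu_i=1-\alpha_i^2 .
\end{align*}
Its observation signal-to-noise ratio is $\gamma_i=\alpha_i^2/\nu_i$, and we write $G=\sum_i\gamma_i$. The vector $\bS=(S_1,\dots,S_L)^\top$ has covariance matrix $\Sg=\al\al^\top+\diag(\nu_i)$. A superscript $n$ indicates $n$ i.i.d.\ copies.

\begin{definition}
An $(n,\bp,D)$ code consists of encoders $f_i:\mathbb{R}^n\to\mathbb{R}^n$, $i=1,\dots,L$, and a decoder $\phi:\mathbb{R}^n\to\mathbb{R}^n$ such that
\begin{align*}
\frac1n\E\|X_i^n\|^2\le p_i,\quad i=1,\dots,L,\qquad \frac1n\E\|T^n-\phi(Y^n)\|^2\le D,
\end{align*}
where $X_i^n=f_i(S_i^n)$ and $Y^n=\sum_iX_i^n+Z^n$.
\end{definition}

Here $X_i^n$ is the signal as it arrives at the receiver. A sensor with channel gain $h_i>0$ therefore spends transmit power $p_i/h_i^2$.

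\begin{definition}
Let $D(\bp)$ be the infimum of all $D$ for which an $(n,\bp,D)$ code exists for some $n$. For $P>0$, let $D_{\rm tot}(P)=\inf\{D(\bp):\sum_ip_i/h_i^2\le P\}$.
\end{definition}

Put $\tilde T=\E[T|\bS]=\al^\top\Sg^{-1}\bS$. The error $T-\tilde T$ has variance $D_0=1/(1+G)$ and is independent of $(\bS,Z)$. Hence, for every code,
\begin{align}
\frac1n\E\|T^n-\phi(Y^n)\|^2=D_0+\frac1n\E\|\tilde T^n-\phi(Y^n)\|^2.\label{eq:split}
\end{align}
The \emph{uncoded scheme} with gains $\bg\in(0,\infty)^L$ sends $X_i=g_iS_i$ and estimates $T$ by $cY$, where
\begin{align*}
a=\al^\top\bg,\qquad c=\frac{a}{1+\bg^\top\Sg\bg}.
\end{align*}
It uses the powers $p_i=g_i^2$, and its distortion is
\begin{align}
D_u(\bg)=1-ac=\Big(1+\frac{a^2}{1+\sum_i\nu_ig_i^2}\Big)^{-1}.\label{eq:Du}
\end{align}

\begin{definition}
The pair $(\al,\bg)$ is matched if $\bg^\top\bS$ is a multiple of $\tilde T$, that is, if $g_i\nu_i/\alpha_i$ does not depend on $i$.
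\end{definition}

Section \ref{sec:lower} gives a lower bound on $D(\bp)$. Section \ref{sec:tight} identifies networks in which uncoded transmission meets it, and Section \ref{sec:conclusion} lists what is left open. Logarithms are natural. We write $\mathbf{A}\circ\mathbf{B}$ for the entrywise product and $\mathbf{A}^{\circ j}$ for the entrywise power. We often use the Schur product theorem: if $\mathbf{A}\preceq\mathbf{B}$ and $\mathbf{C}\succeq\mathbf{0}$, then $\mathbf{A}\circ\mathbf{C}\preceq\mathbf{B}\circ\mathbf{C}$.

\section{Lower Bound}\label{sec:lower}

By a \emph{remote source} we mean a zero-mean random variable or vector $V$ that is jointly Gaussian with $\bS$, with $(\bS,V)$ independent of $Z$. It may be a function of $\bS$, and it may be constant. Let $\Gm$ denote the covariance matrix of $\E[\bS|V]$, so that $\mathbf{0}\preceq\Gm\preceq\Sg$.

\begin{theorem}\label{thm:lower}
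For every $(n,\bp,D)$ code there are $L\times L$ matrices $\mathbf{K}_1,\mathbf{K}_2,\dots\succeq\mathbf{0}$, with $\sum_{j\ge1}(\mathbf{K}_j)_{ii}\le p_i$ for all $i$, such that every remote source $V$ satisfies
\begin{align}
D\ge D_0+\frac{\Var(\tilde T|V)}{1+\sum_{j\ge1}\tr\big(\mathbf{K}_j(\Sg^{\circ j}-\Gm^{\circ j})\big)}.\label{eq:lower}
\end{align}
\end{theorem}

\textit{Remark:} The matrix $\mathbf{K}_j$ records the part of the encoders that has polynomial degree $j$. For an uncoded scheme, $\mathbf{K}_1=\bg\bg^\top$ and the other matrices vanish.

Let $H_{\mathbf{k}}$, $\mathbf{k}\in\{0,1,\dots\}^n$, be the orthonormal Hermite polynomials for the standard Gaussian measure on $\mathbb{R}^n$, and let $|\mathbf{k}|$ be the degree of $H_{\mathbf{k}}$. The proof rests on the following classical identity, whose short derivation is recalled in the Appendix.

\begin{lemma}\label{lem:hermite}
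Let $A,B$ be standard and jointly Gaussian with correlation $r$. Let $f=\sum_{\mathbf{k}}f_{\mathbf{k}}H_{\mathbf{k}}$ and $f'=\sum_{\mathbf{k}}f'_{\mathbf{k}}H_{\mathbf{k}}$ be square-integrable maps from $\mathbb{R}^n$ to $\mathbb{R}^n$. Then, with $0^0=1$,
\begin{align*}
\E\langle f(A^n),f'(B^n)\rangle=\sum_{\mathbf{k}}r^{|\mathbf{k}|}\langle f_{\mathbf{k}},f'_{\mathbf{k}}\rangle .
\end{align*}
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{thm:lower}]
Expand each encoder as $f_i=\sum_{\mathbf{k}}f_{i,\mathbf{k}}H_{\mathbf{k}}$, and define
\begin{align*}
(\mathbf{K}_j)_{im}=\frac1n\sum_{|\mathbf{k}|=j}\langle f_{i,\mathbf{k}},f_{m,\mathbf{k}}\rangle .
\end{align*}
These are Gram matrices, and Parseval's identity gives $\sum_j(\mathbf{K}_j)_{ii}\le p_i$.

Let $X^n=\sum_iX_i^n$. We first compute $\Phi=\frac1n\E\|X^n-\E[X^n|V^n]\|^2$. Let $\bS'$ be a conditionally independent copy of $\bS$ given $V$. Then $S_i$ and $S'_m$ are jointly Gaussian with correlation $\Gamma_{im}$, and
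\begin{align*}
\E\|X^n\|^2=\sum_{i,m}\E\langle f_i(S_i^n),f_m(S_m^n)\rangle,\qquad
\E\big\|\E[X^n|V^n]\big\|^2=\sum_{i,m}\E\langle f_i(S_i^n),f_m(S_m'^{\,n})\rangle .
\end{align*}
Apply Lemma \ref{lem:hermite} to both sums and subtract. The terms of degree zero cancel, which leaves
\begin{align}
\Phi=\sum_{j\ge1}\tr\big(\mathbf{K}_j(\Sg^{\circ j}-\Gm^{\circ j})\big).\label{eq:Phi}
\end{align}

If $\Var(\tilde T|V)=0$, then (\ref{eq:lower}) follows from (\ref{eq:split}). Otherwise we bound $I(\tilde T^n;Y^n|V^n)$ in two ways. Since Gaussian vectors maximize entropy for a given second moment,
\begin{align}
I(\tilde T^n;Y^n|V^n)\le I(\bS^n;Y^n|V^n)=h(Y^n|V^n)-h(Z^n)\le\frac n2\log(1+\Phi).\label{eq:up}
\end{align}
By the same fact and (\ref{eq:split}),
\begin{align}
I(\tilde T^n;Y^n|V^n)\ge h(\tilde T^n|V^n)-h(\tilde T^n-\phi(Y^n))\ge\frac n2\log\frac{\Var(\tilde T|V)}{D-D_0}.\label{eq:down}
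\end{align}
Together, (\ref{eq:Phi})--(\ref{eq:down}) give (\ref{eq:lower}).
\end{IEEEproof}

The matrices $\mathbf{K}_j$ can be eliminated whenever one diagonal matrix dominates all degrees.

\begin{corollary}\label{cor:dual}
Let $V$ be a remote source, and let $\bM=\diag(\mu_i)$ satisfy
\begin{align}
\Sg^{\circ j}-\Gm^{\circ j}\preceq\bM\qquad\text{for all }j\ge1.\label{eq:dom}
\end{align}
Then
\begin{align}
D(\bp)\ge D_0+\frac{\Var(\tilde T|V)}{1+\sum_i\mu_ip_i}.\label{eq:dual}
\end{align}
\end{corollary}

\begin{IEEEproof}
The diagonal entries in (\ref{eq:dom}) show that $\mu_i\ge0$. Hence $\Phi\le\sum_j\tr(\mathbf{K}_j\bM)\le\sum_i\mu_ip_i$.
\end{IEEEproof}

For constant $V$, condition (\ref{eq:dom}) reduces to $\Sg\preceq\bM$, and (\ref{eq:dual}) is the cut-set bound of \cite{Gastpar08}. An unmatched uncoded scheme cannot meet it. Indeed, $a^2<\Var(\tilde T)\,\bg^\top\Sg\bg$ by the Cauchy--Schwarz inequality, so
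\begin{align*}
D_u(\bg)-D_0=\Var(\tilde T)-\frac{a^2}{1+\bg^\top\Sg\bg}>\frac{\Var(\tilde T)}{1+\bg^\top\Sg\bg}\ge\frac{\Var(\tilde T)}{1+\sum_i\mu_ig_i^2}.
\end{align*}
For an uncoded scheme to make (\ref{eq:up}) and (\ref{eq:down}) equalities, we need
\begin{align}
I(\bS;Y|\tilde T,V)=0,\qquad I(\tilde T;V|Y)=0.\label{eq:guide}
\end{align}
The first condition says that $V$ accounts for the mismatch between $\bg^\top\bS$ and $\tilde T$. The second says that $V$ is of no use to the receiver, as in \cite{SCT15}. We now construct a remote source with both properties.

\section{The Unmatched Case}\label{sec:tight}

The goal of this section is the following result, together with the general test from which it follows.

\begin{theorem}\label{thm:main}
Suppose that $h_i=1$ and $\gamma_i\le\frac12$ for $i=1,\dots,L$. Then, for every $L\ge1$ and $P>0$,
\begin{align*}
D_{\rm tot}(P)=\Big(1+\sum_{i=1}^L\frac{\gamma_iP}{1+\gamma_i+P}\Big)^{-1},
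\end{align*}
and this distortion is attained by an uncoded scheme.
\end{theorem}

\textit{Remark:} Any other common channel gain can be absorbed into $P$. The optimal scheme, given in Section \ref{sub:total}, is unmatched unless all the $\gamma_i$ are equal.

\subsection{Choice of the Remote Source}

Fix $\bg\in(0,\infty)^L$, and define
\begin{align*}
\bv=\al-c\Sg\bg,\qquad W=\bv^\top\Sg^{-1}\bS=\tilde T-c\,\bg^\top\bS,\qquad\sigma=\Var(W)=\bv^\top\Sg^{-1}\bv .
\end{align*}
Then $\E[\bS W]=\bv$ and $\bg^\top\bv=c>0$, so $\sigma>0$. The uncoded scheme estimates $\tilde T$ with error $\tilde T-cY=W-cZ$, and therefore
\begin{align}
D_u(\bg)=D_0+\sigma+c^2.\label{eq:Du2}
\end{align}

\noindent\textbf{Remote Source and Multipliers:} We take
\begin{align}
V=\bg^\top\bS-\frac c\sigma W,\qquad \mu_i=\frac{c\,v_i}{\sigma g_i},\qquad\bM=\diag(\mu_i).\label{eq:choice}
\end{align}
Thus $V$ is the part of the noiseless channel output that is independent of $W$, and it satisfies (\ref{eq:guide}). Since $\partial D_u/\partial(g_i^2)=-\sigma\mu_i$, the $\mu_i$ are the Lagrange multipliers of the power constraints, up to a common factor.

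Put $\bQ=\Sg-\bM=\al\al^\top-\diag(\mu_i-\nu_i)$. Then $\E[\bS V]=\Sg\bg-\frac c\sigma\bv=\bQ\bg$ and $\Var(V)=\bg^\top\bQ\bg$. Hence
\begin{align*}
\Gm=\frac{\bQ\bg\bg^\top\bQ}{\bg^\top\bQ\bg}\ \text{ if }\Var(V)>0,\qquad\Gm=\mathbf{0}\ \text{ otherwise}.
\end{align*}
In both cases $\Gm\bg=\bQ\bg$. For later use, let
\begin{align}
y_i=\frac{(\mu_i-\nu_i)g_i}{\alpha_ia},\qquad\bar y=\sum_i\frac{\alpha_ig_i}{a}\,y_i ,\label{eq:y}
\end{align}
so that $\bar y$ is a weighted average of the $y_i$. We have $(\bQ\bg)_i=\alpha_ia(1-y_i)$ and $\bg^\top\bQ\bg=a^2(1-\bar y)$. Whenever $\bar y<1$, this gives
\begin{align}
\Gamma_{ii}=\alpha_i^2\,\frac{(1-y_i)^2}{1-\bar y}.\label{eq:Gii}
\end{align}

\noindent\textbf{The Test:} We say that $\bg$ \emph{passes the test} if $\mu_i\ge1$ for all $i$ and at least one of the following conditions holds:
\begin{align}
&\Sg^{\circ2}\preceq\bM;\tag{A}\label{eq:A}\\
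&\Gamma_{ii}(\mu_i-\nu_i)\le\nu_i(\mu_i-1)\quad\text{for all }i.\tag{B}\label{eq:B}
\end{align}

\begin{theorem}\label{thm:test}
If $\bg$ passes the test, then $D(\bp)\ge D_u(\bg)$ for every $\bp$ with $\sum_i\mu_ip_i\le\sum_i\mu_ig_i^2$. In particular, $D(g_1^2,\dots,g_L^2)=D_u(\bg)$.
\end{theorem}

The essential step is that no Hermite degree does better than the first.

\begin{lemma}\label{lem:dom}
If $\mu_i\ge1$ for all $i$, then $\Sg-\Gm\preceq\bM$. If $\bg$ passes the test, then (\ref{eq:dom}) holds.
\end{lemma}

\begin{IEEEproof}
Since $\al^\top\bg>0$, every vector is a multiple of $\bg$ plus a vector $\mathbf{z}$ with $\al^\top\mathbf{z}=0$. The symmetric matrix $\bQ-\Gm$ annihilates $\bg$, and
\begin{align*}
\mathbf{z}^\top(\bQ-\Gm)\mathbf{z}\le\mathbf{z}^\top\bQ\mathbf{z}=-\sum_i(\mu_i-\nu_i)z_i^2\le0 .
\end{align*}
Hence $\bQ\preceq\Gm$. This is the first claim, which can also be written as
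\begin{align}
\al\al^\top\preceq\diag(\mu_i-\nu_i)+\Gm.\label{eq:deg1}
\end{align}

Suppose that (\ref{eq:A}) holds. For $j\ge2$, the matrix $\Sg^{\circ(j-2)}$ is positive semidefinite with unit diagonal; for $j=2$ it is the all-ones matrix. So
\begin{align*}
\Sg^{\circ j}-\Gm^{\circ j}\preceq\Sg^{\circ2}\circ\Sg^{\circ(j-2)}\preceq\bM\circ\Sg^{\circ(j-2)}=\bM .
\end{align*}

Suppose that (\ref{eq:B}) holds. We use induction on $j$. If $\Sg^{\circ j}\preceq\bM+\Gm^{\circ j}$, then
\begin{align*}
\Sg^{\circ(j+1)}&=(\al\al^\top)\circ\Sg^{\circ j}+\diag(\nu_i)\\
&\preceq\diag(\alpha_i^2\mu_i+\nu_i)+(\al\al^\top)\circ\Gm^{\circ j}\\
&\preceq\diag\big(\alpha_i^2\mu_i+\nu_i+(\mu_i-\nu_i)\Gamma_{ii}^j\big)+\Gm^{\circ(j+1)},
\end{align*}
where the last step uses (\ref{eq:deg1}). Since $0\le\Gamma_{ii}\le1$, condition (\ref{eq:B}) bounds the $i$-th entry of the last diagonal matrix by $\alpha_i^2\mu_i+\nu_i+\nu_i(\mu_i-1)=\mu_i$. This completes the induction.
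\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:test}]
By (\ref{eq:choice}), $\tilde T=W+c\,\bg^\top\bS=(1+c^2/\sigma)W+cV$. As $V$ and $W$ are independent,
\begin{align*}
\Var(\tilde T|V)=\frac{(\sigma+c^2)^2}{\sigma}.
\end{align*}
Moreover, $\sum_i\mu_ig_i^2=\frac c\sigma\bg^\top\bv=c^2/\sigma$. Lemma \ref{lem:dom} allows us to apply Corollary \ref{cor:dual}, which gives
\begin{align*}
D(\bp)\ge D_0+\frac{(\sigma+c^2)^2/\sigma}{1+c^2/\sigma}=D_0+\sigma+c^2 .
\end{align*}
By (\ref{eq:Du2}), the right-hand side is $D_u(\bg)$.
\end{IEEEproof}

\subsection{Total Power Constraint}\label{sub:total}

The best uncoded scheme under a total power constraint was found in \cite{XCLG08}. In our notation it is
\begin{align}
g_i=\kappa h_i^2x_i,\qquad x_i=\alpha_iu_i,\qquad u_i=\frac1{1+Ph_i^2\nu_i},\label{eq:gstar}
\end{align}
where $\kappa>0$ is fixed by $\sum_ig_i^2/h_i^2=P$. We only need the following computation. Let $N=1+\sum_i\nu_ig_i^2$. Then
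\begin{align*}
N=\sum_i\frac{g_i^2}{Ph_i^2u_i}=\frac{\kappa a}P,\qquad
(1+\bg^\top\Sg\bg)v_i=\alpha_iN-a\nu_ig_i=\alpha_iN(1-Ph_i^2\nu_iu_i)=Nx_i .
\end{align*}
So $\bv$ is a positive multiple of $\bx$. Since $c=\bg^\top\bv$, (\ref{eq:choice}) becomes
\begin{align}
\mu_i=\frac{\sum_kh_k^2x_k^2}{h_i^2\;\bx^\top\Sg^{-1}\bx}.\label{eq:mustar}
\end{align}
Thus $\mu_i$ is proportional to $1/h_i^2$, and the constraint in Theorem \ref{thm:test} is exactly the total power constraint. Substituting $a^2/N=P\sum_ih_i^2\alpha_i^2u_i$ into (\ref{eq:Du}) gives the following.

\begin{corollary}\label{cor:total}
If the vector $\bg$ in (\ref{eq:gstar}) passes the test, then
\begin{align}
D_{\rm tot}(P)=\Big(1+\sum_{i=1}^L\frac{\gamma_ih_i^2P}{1+\gamma_i+h_i^2P}\Big)^{-1}.\label{eq:total}
\end{align}
\end{corollary}

The denominator in (\ref{eq:mustar}) has a convenient form. The Sherman--Morrison formula and Lagrange's identity give
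\begin{align}
\bx^\top\Sg^{-1}\bx=\sum_i\gamma_iu_i^2-\frac{(\sum_i\gamma_iu_i)^2}{1+G}=\frac{E+\Delta}{1+G},\label{eq:lagr}
\end{align}
where
\begin{align*}
E=\sum_i\gamma_iu_i^2,\qquad\Delta=\sum_{i<k}\gamma_i\gamma_k(u_i-u_k)^2 .
\end{align*}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
We show that (\ref{eq:gstar}) passes the test. Label the sensors so that $\alpha_1$ is the largest, and put $s=\sum_i\alpha_i^2$ and $G'=G-\gamma_1$. The hypothesis gives
\begin{align}
\alpha_i^2\le\tfrac13,\qquad\nu_i\ge\tfrac23,\qquad\tfrac23\le u_i/u_k\le\tfrac32 .\label{eq:ranges}
\end{align}

\noindent\textbf{Size of the Multiplier:} All the $\mu_i$ equal one number $\mu$. Since $\alpha_i^2(1+\gamma_i)=\gamma_i$, we have $(1+G)\|\bx\|^2=E+\Pi$, where
\begin{align*}
\Pi=\sum_ix_i^2(G-\gamma_i)=\sum_{i<k}\gamma_i\gamma_k(\nu_iu_i^2+\nu_ku_k^2).
\end{align*}
By (\ref{eq:mustar}) and (\ref{eq:lagr}), $\mu=(E+\Pi)/(E+\Delta)$. From (\ref{eq:ranges}),
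\begin{align*}
(u_i-u_k)^2\le\tfrac1{13}(u_i^2+u_k^2)\le\tfrac18(\nu_iu_i^2+\nu_ku_k^2),
\end{align*}
so $\Delta\le\Pi/8$. Also $E=\sum_ix_i^2(1+\gamma_i)\le\frac32\|\bx\|^2$ and $\Pi\ge G'\|\bx\|^2$. Therefore
\begin{align}
\mu-1\ge\frac{7\Pi}{8E+\Pi}\ge\frac{7G'}{12+G'}\ge0.\label{eq:mulow}
\end{align}

\noindent\textbf{Condition (A):} The matrix $\Sg^{\circ2}$ has unit diagonal. The off-diagonal entries of its $i$-th row are nonnegative and sum to $\alpha_i^2(s-\alpha_i^2)$. This sum is largest for $i=1$, because for $i\ne1$ the difference is $(\alpha_1^2-\alpha_i^2)(s-\alpha_1^2-\alpha_i^2)\ge0$. By Gershgorin's theorem, (\ref{eq:A}) holds if
\begin{align}
\mu-1\ge\alpha_1^2(s-\alpha_1^2).\label{eq:gersh}
\end{align}
The right-hand side is at most $G'/3$. So (\ref{eq:mulow}) implies (\ref{eq:gersh}) whenever $G'\le9$.

\noindent\textbf{Condition (B):} Suppose that (\ref{eq:gersh}) fails. Then $G'>9$, and (\ref{eq:mulow}) gives $\mu-1>3$. The failure of (\ref{eq:gersh}) also gives $\mu-1<s/3$, and hence $s>9$. Consequently
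\begin{align*}
\mu-\nu_i=\mu-1+\alpha_i^2<\frac{s+1}3<\frac{10}{27}s .
\end{align*}
By (\ref{eq:y}) and (\ref{eq:ranges}),
\begin{align*}
0<y_i=\frac{(\mu-\nu_i)u_i}{\sum_k\alpha_k^2u_k}<\frac{10}{27}\cdot\frac32=\frac59,\qquad
\frac{y_i}{y_k}\ge\frac23\cdot\frac{\mu-1}{\mu-\frac23}>\frac35 .
\end{align*}
Hence $\bar y<\frac59$ and $\bar y/2\le y_i<1$. Now (\ref{eq:Gii}) yields
\begin{align*}
\Gamma_{ii}\le\frac13\cdot\frac{(1-\bar y/2)^2}{1-\bar y}=\frac13\Big(1+\frac{\bar y^2}{4(1-\bar y)}\Big)<\frac13\Big(1+\frac{25}{144}\Big)<\frac25 .
\end{align*}
On the other hand,
\begin{align*}
\frac{\nu_i(\mu-1)}{\mu-\nu_i}\ge\frac23\cdot\frac{\mu-1}{\mu-\frac23}>\frac35 .
\end{align*}
So (\ref{eq:B}) holds. In either case $\bg$ passes the test, and Corollary \ref{cor:total} finishes the proof.
\end{IEEEproof}

\subsection{Other Networks That Pass the Test}

The test is not confined to noisy sensors, equal gains or a total power constraint.

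\begin{corollary}\label{cor:more}
Let $L\ge2$.
\begin{enumerate}
\item Every matched pair has an open neighborhood in $(0,1)^L\times(0,\infty)^L$ on which $D(g_1^2,\dots,g_L^2)=D_u(\bg)$.
\item If $h_i=1$ for all $i$, then for arbitrary $\gamma_1,\dots,\gamma_L$, formula (\ref{eq:total}) holds for all sufficiently small $P$.
\item Fix $P$ and a network that satisfies
\begin{align}
(1-\gamma_i^2)\,G\sum_kh_k^2x_k^2>h_i^2\Delta\qquad\text{for all }i.\label{eq:large}
\end{align}
Replace each sensor by $r$ sensors with the same parameters and independent observation noises. Then (\ref{eq:total}) holds for the enlarged network for all sufficiently large $r$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
1) At a matched pair, $W$ is a nonzero multiple of $\bg^\top\bS$, so $V=0$ and $\bQ\bg=\mathbf{0}$. Hence $\mu_i=(\Sg\bg)_i/g_i>1$, and Lemma \ref{lem:dom} gives $\Sg\preceq\bM$. If $\lambda>0$ is the least eigenvalue of $\Sg$, then
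\begin{align*}
\bM-\Sg^{\circ2}=(\bM-\Sg)\circ\Sg\succeq\lambda(\bM-\mathbf{I})\succ\mathbf{0}.
\end{align*}
Both $\Sg$ and $\bM$ are continuous in $(\al,\bg)$, so the test is passed in a neighborhood.

2) Label the sensors and define $s$ as in the last proof. As $P\to0$, we have $\bx\to\al$ and $\mu\to s(1+G)/G$. Since $G\le s/\nu_1$, this limit is at least $s+1-\alpha_1^2$, which exceeds $1+\alpha_1^2(s-\alpha_1^2)$ by $(s-\alpha_1^2)(1-\alpha_1^2)>0$. So (\ref{eq:gersh}) holds for small $P$. The implication from (\ref{eq:gersh}) to (\ref{eq:A}) did not use any bound on the $\gamma_i$.

3) If $\Delta=0$, then $h_i^2\nu_i$ is constant and (\ref{eq:gstar}) is matched for every $r$, so the proof of part 1) applies. Let $\Delta>0$. Replication leaves $u_i$ unchanged, multiplies $G$, $E$ and $\sum_kh_k^2x_k^2$ by $r$, and multiplies $\Delta$ by $r^2$. By (\ref{eq:mustar}) and (\ref{eq:lagr}), $\mu_i$ converges to
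\begin{align*}
\mu_i^\infty=\frac{G\sum_kh_k^2x_k^2}{h_i^2\Delta},
\end{align*}
computed from the original network. Then $y_i=O(1/r)$ by (\ref{eq:y}), and $\Gamma_{ii}\to\alpha_i^2$ by (\ref{eq:Gii}). Condition (\ref{eq:large}) reads $(1-\gamma_i^2)\mu_i^\infty>1$. This implies $\mu_i^\infty>1$, and it is equivalent to $\alpha_i^2(\mu_i^\infty-\nu_i)<\nu_i(\mu_i^\infty-1)$. Hence (\ref{eq:B}) holds for large $r$.
\end{IEEEproof}

\subsection{A Network in Which Coding Helps}

Theorem \ref{thm:main} is false without a restriction on the $\gamma_i$. To see this we use the hybrid coding theorem of Minero, Lim and Kim \cite{MLK15} in its Gaussian form (see also \cite{LT10}). Let $U_i$ be obtained from $S_i$ through a Gaussian test channel, independently for $i=1,2$, and let $X_i$ be a linear function of $(U_i,S_i)$. Suppose that
\begin{align}
I(U_1;S_1|U_2)<I(U_1;Y|U_2),\quad I(U_2;S_2|U_1)<I(U_2;Y|U_1),\quad I(U_1,U_2;S_1,S_2)<I(U_1,U_2;Y).\label{eq:hyb}
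\end{align}
Then the receiver can asymptotically estimate $S_1$ with mean squared error $\Var(S_1|U_1,U_2,Y)$, with powers $\E X_i^2$.

Take $L=2$, $h_1=h_2=1$, $P=10^4$ and $\gamma_2=999$. For every $\gamma_1$, the best uncoded scheme has $1/D_u<1+P+\gamma_2=11000$. Now let
\begin{align*}
X_1=\sqrt{4000}\,S_1+\Xi_1,\qquad X_2=70S_2+\Xi_2,\qquad U_1=(X_1,S_1+\Xi_0),\qquad U_2=X_2,
\end{align*}
where $\Xi_0,\Xi_1,\Xi_2$ are independent zero-mean Gaussians with variances $1/14996$, $1000$ and $100$. The total power is $P$, and $\Var(S_1|U_1)=1/15001$. In the limit $\alpha_1\to1$,
\begin{align*}
d_1=\Var(S_1|U_2)=0.02098,\qquad d_2=\Var(S_2|U_1)<0.00107 .
\end{align*}
After doubling and exponentiating, the three conditions in (\ref{eq:hyb}) become
\begin{align*}
1+15000d_1&<1001+4000d_1,\\
1+49d_2&<101+4900d_2,\\
15001(1+49d_2)&<10001+140\sqrt{3996}.
\end{align*}
The first two clearly hold. In the third, the left-hand side is below $15800$ and the right-hand side is above $18800$. By continuity, (\ref{eq:hyb}) holds for all $\alpha_1$ close to $1$. Using the estimate of $S_1$ as an estimate of $T$, we obtain
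\begin{align*}
\sqrt{D_{\rm tot}(P)}\le\frac1{\sqrt{15001}}+\sqrt{2(1-\alpha_1)} .
\end{align*}
So $D_{\rm tot}(P)<1/15000$ for all sufficiently large $\gamma_1$, and uncoded transmission is strictly suboptimal.

\section{Conclusion}\label{sec:conclusion}

A remote source chosen from the optimality conditions of an uncoded scheme, combined with a Hermite expansion of the encoders, gives a converse for the Gaussian sensor network that stays tight without matching. It determines the minimum distortion for every network with equal channel gains, a total power constraint and observation signal-to-noise ratios at most $1/2$. It also does so in a neighborhood of every matched network. Our test is sufficient but is not claimed to be necessary, and we have not optimized the constant $1/2$. The exact set of networks in which uncoded transmission is optimal, and the minimum distortion outside that set, remain unknown.

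\appendix[Proof of Lemma \ref{lem:hermite}]

For $\mathbf{s},\mathbf{w}\in\mathbb{R}^n$, the Hermite polynomials have the generating function
\begin{align*}
e^{\langle\mathbf{s},\mathbf{w}\rangle-\|\mathbf{s}\|^2/2}=\sum_{\mathbf{k}}H_{\mathbf{k}}(\mathbf{w})\frac{\mathbf{s}^{\mathbf{k}}}{\sqrt{\mathbf{k}!}} .
\end{align*}
The Gaussian moment generating function gives
\begin{align*}
\E\big[e^{\langle\mathbf{s},A^n\rangle-\|\mathbf{s}\|^2/2}\,e^{\langle\mathbf{t},B^n\rangle-\|\mathbf{t}\|^2/2}\big]=e^{r\langle\mathbf{s},\mathbf{t}\rangle}.
\end{align*}
Comparing coefficients shows that $\E[H_{\mathbf{k}}(A^n)H_{\mathbf{l}}(B^n)]$ equals $r^{|\mathbf{k}|}$ if $\mathbf{k}=\mathbf{l}$ and is zero otherwise. This proves the lemma for polynomials. Both sides of the identity are continuous in $(f,f')$ in the $L^2$ norm, so the general case follows.

\end{document}
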